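\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Pf}{\noindent{\it Proof:}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title{A short proof of the resolvent estimate away from resonances
on waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf AMS Classification numbers:} 35P25, 35B34, 35J05, 47A10.

{\bf Keywords:} Resolvent estimate, Resonances, Waveguide, Three circles theorem.

\begin{abstract}
For the Dirichlet or Neumann Laplacian on a compactly perturbed strip, we
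show that
$$\|\chi(\Delta-\la)^{-1}\chi\|\le C\,\frac{\la}{\delta}\,\ln\frac{\la}{\delta}$$
whenever no resonance and no threshold lies within distance $\delta\le1$ of
the energy $\la\ge2$. This contains a theorem of Edward, with a better
exponent. The proof applies Harnack's inequality to the determinant of a
finite matrix, and then Hadamard's three circles theorem to the resolvent.
The same determinant yields Edward's bound on the number of resonances near
the physical sheet.
\end{abstract}

\section{Introduction}

The localised resolvent of a scattering problem can be very large at a real
energy only if there is a resonance nearby. Estimates of this kind allow one
to pass from quasimodes to resonances, and in Euclidean scattering they go
back to Stefanov--Vodev \cite{SV} and Tang--Zworski \cite{TZ}. On a waveguide
the resonances lie on a Riemann surface with infinitely many branch points.
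The estimate in that setting is due to Edward \cite{E}, whose proof is the
only one we know. Among related works, Christiansen \cite{C} gives sharp upper
bounds on the number of resonances for manifolds with cylindrical ends, and
Christiansen--Datchev \cite{CD} bound the resolvent on such manifolds when the
trapping is mild.

In this paper we give a short, self-contained proof of a stronger form of
Edward's estimate.

Let $\Omega\subset\bR^2$ be a smooth domain that agrees with the strip
$\bR\times(0,\pi)$ outside a bounded set. Let $\Delta\ge0$ be its Neumann or
Dirichlet Laplacian, and put $R(k)=(\Delta-k)^{-1}$. The thresholds are the
numbers $n^2$, where the integer $n$ runs over $n\ge0$ in the Neumann case and
over $n\ge1$ in the Dirichlet case. For $\chi\in C_0^\infty(\bR^2)$, the
function $\chi R(k)\chi$ continues meromorphically to the Riemann surface $S$
of the square roots $\sqrt{n^2-k}$; a proof is included below. We write
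$\dist$ for the path metric on $S$ lifted from $\bC$. A real energy $\la$,
regarded as a point of $S$, means either of the points $\la\pm i0$ on the
boundary of the physical sheet.

We use the definitions of \cite{E}. Fix a cutoff $\rho$ equal to $1$ on a
large ball. The resonances are the poles of $\rho R(k)\rho$ away from the
thresholds, together with those thresholds that are $L^2$ eigenvalues. The
multiplicity is the rank of the residue in the first case, and the dimension
of the eigenspace in the second.

\begin{thm}\label{T1}
For each $\chi\in C_0^\infty(\bR^2)$ there is a constant $C=C(\Omega,\chi)$
with the following property. Let $\la\ge2$ and $0<\delta\le1$. Suppose that
$(\la-\delta,\la+\delta)$ contains no threshold and that
$\{k\in S:\dist(k,\la)<\delta\}$ contains no resonance. Then
$$\|\chi R(\la)\chi\|_{L^2\to L^2}\le C\,\frac{\la}{\delta}\,\ln\frac{\la}{\delta}.$$
\end{thm}

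The main theorem of \cite{E} is a special case.

\begin{cor}[{\cite[Theorem 1]{E}}]\label{C1}
Fix $\chi$, a number $\alpha>0$, an integer $p\ge3$ and $q\in[0,p/2)$, and let
$m$ be sufficiently large. Suppose that
$(m-\alpha-2m^{-q},\,m+\alpha+2m^{-q})$ contains no threshold, and that every
resonance has distance at least $2(m-2)^{-p}$ from $[m-2m^{-q},m+2m^{-q}]$.
Then
$$\|\chi R(\la)\chi\|_{L^2\to L^2}\le\la^{2p},\qquad
\la\in[m-m^{-q},m+m^{-q}].$$
\end{cor}

Indeed, $\delta=m^{-p}$ satisfies $\delta\le m^{-q}$ and $\delta<2(m-2)^{-p}$,
so Theorem~\ref{T1} applies at each such $\la$. It gives the bound
$C_p\,m^{p+1}\ln m$, which is less than $\la^{2p}$ for large $m$.

A quasimode is a sequence $(u_j,\la_j)$ such that the $u_j$ are unit vectors
in the domain of $\Delta$ supported in a fixed bounded set, the real numbers
$\la_j$ tend to infinity, and $\|(\Delta-\la_j)u_j\|=O(\la_j^{-N})$ for every
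$N$. The next statement is \cite[Corollary 1]{E}, except that the $\la_j$ may
now approach the thresholds at a polynomial rate.

\begin{cor}\label{C2}
Let $(u_j,\la_j)$ be a quasimode. Suppose that for some $N_0$ and all large
$j$, the distance from $\la_j$ to the thresholds is at least $\la_j^{-N_0}$.
Then there are resonances $k_j$ with $\dist(k_j,\la_j)=O(\la_j^{-N})$ for
every $N$.
\end{cor}

Our argument also recovers the second theorem of \cite{E}, which is the bound
$O(r^{3+\epsilon})$ for the following counting function.

\begin{thm}\label{T2}
Let $N(r)$ be the number of resonances $k$, counted with multiplicity, such
that $|k|<r$ and $\dist(k,\mbox{\rm physical sheet})<1+\frac12\sqrt{|k|}$.
Then $N(r)\le Cr^{3/2}\ln r$ for $r\ge2$.
\end{thm}

This bound is not new: Christiansen's estimate \cite[Theorem 1.1]{C} leads to
the sharp order $O(r)$. We include it because it needs no further estimate on
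the resolvent.

The proof of Theorem~\ref{T1} runs as follows. We replace the two ends of
$\Omega$ by their Dirichlet-to-Neumann maps. The resulting form becomes
coercive once a term of rank $O(\la)$ is added, so the resolvent is controlled
by a matrix of that size and by its determinant $D$. We then look at three
circles centred at $\la+i\delta/4$. On the outer circle, Harnack's inequality
for $\ln(1/|D|)$ gives an exponential bound on the resolvent. The inner circle
lies in the physical sheet, where the Spectral Theorem applies. The middle
circle passes through $\la$, and Hadamard's theorem finishes the proof.

The ingredients have a history. Variational formulations with a modal
Dirichlet-to-Neumann map are standard for acoustic waveguides; see \cite{AGL}.
The reduction of a resonance problem by a finite rank perturbation is a method
of Sj\"ostrand \cite{Sj}. Harnack's inequality is applied to the resulting
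determinant, in a semiclassical setting, by Martinez--Ramond--Sj\"ostrand
\cite[Section 6]{MRS}. The idea of interpolating between an exponential bound
and the bound $1/\im k$ is that of Tang--Zworski \cite[Lemma 2]{TZ}, and
Ingremeau \cite{I} carries out a similar interpolation with the three lines
theorem and a Gaussian weight. Our contribution is to observe that one
coercivity estimate holds uniformly on the relevant part of $S$, thresholds
included, and that both function-theoretic steps can be done on concentric
circles, with no weight. This removes from the proof in \cite{E} the
parametrix, the estimates of infinite determinants, the separate analysis at
the thresholds, the minimum modulus theorems, and the Gaussian-weighted maximum
principle. No result of \cite{E} is used.

\section{Preliminaries}

Throughout, $C$ denotes positive constants that depend only on $\Omega$ and
the cutoffs.

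A point $k\in S$ consists of a complex number $\Pi k$ and a choice of square
roots $\ka_n$ of $n^2-\Pi k$, with $\re\ka_n>0$ for all but finitely many $n$.
In formulas we write $k$ for $\Pi k$. The local coordinate is $k$ away from
the thresholds, and $\ka_n$ at a point over $n^2$. The physical sheet is the
set where $\re\ka_n>0$ for all $n$. For $b\ge2$ put
$$S_b=\{k\in S:\ |k|<b,\ \ \re\ka_n>0\mbox{ whenever }n^2\ge b\}.$$
If $|k|<b\le n^2$, then $\re\ka_n\ne0$. Hence a path that starts in $S_b$ and
projects into the disc $|k|<b$ stays in $S_b$, and $S_b$ is a finite branched
cover of that disc. It is connected, because a small loop around $n^2$ changes
the sign of $\ka_n$ alone. The sets $S_b$ exhaust $S$, and on $S_b$ we have
\begin{equation}\label{kappa}
|\ka_n|\le n+\sqrt b,\qquad \re\ka_n\ge-\sqrt{2b}\qquad\mbox{for all }n.
\end{equation}

Fix $a>1$ such that $\Omega\cap\{|x|>a-1\}$ consists of two straight half
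strips, and set
$$U=\Omega\cap\{|x|<a\},\qquad F(k)=1_U\,R(k)\,1_U:\ L^2(U)\to L^2(U).$$
We take $a$ so large that $\chi$ and $\rho$ vanish on $\Omega\setminus U$.
Then $\chi R\chi=\chi F\chi$, so it is enough to study $F$. Norms and inner
products of functions are those of $L^2(U)$ unless marked otherwise.

Let $V=H^1(U)$ in the Neumann case. In the Dirichlet case, let $V$ be the
subspace of functions with zero trace on $\partial\Omega$. Let $\phi_n(y)$ be
the normalised multiple of $\cos ny$ or $\sin ny$, respectively. On the
straight part of $\Omega$ we expand $u=\sum_n u_n(x)\phi_n(y)$, and we put
$u_n^\pm=u_n(\pm a)$. For $u,v\in V$ define
$$t_k(u,v)=(\nabla u,\nabla v)-k(u,v)
+\sum_{n,\pm}\ka_n\,u_n^\pm\,\overline{v_n^\pm}.$$

\begin{lemma}\label{L1}
{\bf A:} The $t_k$, $k\in S_b$, are a holomorphic family of bounded forms on
$V$, and
\begin{equation}\label{garding}
\re t_k(u,u)\ge\tfrac12\|\nabla u\|^2-9b\|u\|^2 .
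\end{equation}
{\bf B:} Let $k$ be a non-real point of the physical sheet, and let
$f\in L^2(U)$. Then $u=F(k)f$ lies in $V$, and $t_k(u,v)=(f,v)$ for all
$v\in V$.
\end{lemma}

\Pf For $g\in H^1(0,1)$ and $s\ge1$,
$$|g(1)|^2=\int_0^1(x|g|^2)'\,dx\le
2s\int_0^1|g|^2\,dx+\frac1s\int_0^1|g'|^2\,dx .$$
Apply this to each $u_n$ on the two intervals $a-1<|x|<a$, and sum using
Parseval's identity. The choices $s=1+n$ and $s=2\sqrt{2b}$ give
$$\sum_{n,\pm}(1+n)|u_n^\pm|^2\le C\|u\|_{H^1(U)}^2,\qquad
\sqrt{2b}\,\sum_{n,\pm}|u_n^\pm|^2\le8b\|u\|^2+\tfrac12\|\nabla u\|^2 .$$
By (\ref{kappa}), the first inequality shows that the $t_k$ are uniformly
bounded on $S_b$ and that their series converge uniformly, which gives
holomorphy. The second inequality, with (\ref{kappa}) and $|k|<b$, gives
(\ref{garding}).

For B, regard $u=R(k)f$ as a function on $\Omega$. Extend $v$ to an element of
the form domain of $\Delta$ by reflecting in the lines $x=\pm a$ and cutting
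off. For $x>a$ the coefficient $u_n$ is a square integrable solution of
$u_n''=\ka_n^2u_n$, so $u_n(x)=u_n^+e^{-\ka_n(x-a)}$. Integration by parts
gives
$$\int_{\Omega\cap\{x>a\}}(\nabla u\cdot\nabla\bar v-ku\bar v)
=\sum_n\int_a^\infty(u_n'\bar v_n'+\ka_n^2u_n\bar v_n)\,dx
=\sum_n\ka_nu_n^+\overline{v_n^+},$$
and likewise for $x<-a$. Therefore
$t_k(u,v)=\int_\Omega(\nabla u\cdot\nabla\bar v-ku\bar v)=(f,v)$. \eop

\section{Estimates on a finite determinant}

We need the upper bound in Weyl's law \cite[Chapter VI]{CH}: the Neumann
Laplacian on a bounded planar domain with piecewise smooth Lipschitz boundary
has discrete spectrum, with at most $C\mu$ eigenvalues in $[0,\mu]$ for
$\mu\ge1$. By the minimax principle, the same holds for the operator on
$L^2(U)$ defined by the form $\|\nabla u\|^2$ on $V$.

\begin{prop}\label{P1}
For each $b\ge2$, the function $F$ continues meromorphically to $S_b$, and
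there is a holomorphic function $D$ on $S_b$ such that:

{\rm(i)} the zeros of $D$ are exactly the poles of $F$;

{\rm(ii)} $|D|\le1$ and $\|F\|\le1/|D|$;

{\rm(iii)} $\ln(1/|D(k)|)\le Cb\,\ln(121b/|\im k|)$ at the non-real physical
points of $S_b$.

\noindent The constant $C$ does not depend on $b$.
\end{prop}

\Pf Put $\beta=10b$. Let $P$ be the orthogonal projection of $L^2(U)$ onto the
span of the eigenfunctions of the form $\|\nabla u\|^2$ on $V$ with eigenvalue
at most $4\beta$. Its rank $d$ is at most $Cb$, and
$\frac14\|\nabla u\|^2\ge\beta\|(I-P)u\|^2$ for $u\in V$. So (\ref{garding})
gives
$$\re t_k(u,u)+\beta\|Pu\|^2\ge\tfrac14\|\nabla u\|^2+b\|u\|^2,\qquad k\in S_b.$$
By the Lax--Milgram lemma, for each $f\in L^2(U)$ there is a unique
$u=E(k)f\in V$ with
$$t_k(u,v)+\beta(Pu,v)=(f,v)\qquad\mbox{for all }v\in V.$$
Taking $v=u$ shows that $\|E(k)\|\le1/b$ on $L^2(U)$. Also $E$ is holomorphic
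on $S_b$, since it is obtained by inverting a holomorphic family of
isomorphisms from $V$ to its antidual. Define a $d\times d$ matrix and its
normalised determinant by
$$A(k)=\bigl(I-\beta PE(k)\bigr)\big|_{\ran P},\qquad
D(k)=\det\bigl(A(k)/11\bigr).$$

At non-real physical points, Lemma~\ref{L1}B says that $F=E+\beta EPF$.
Applying $P$ gives $A\,PF=PE$. Hence $A(I+\beta PF)=A+\beta PE=I$ on $\ran P$,
and we obtain
\begin{equation}\label{key}
A^{-1}=(I+\beta PF)\big|_{\ran P},\qquad F=E+\beta E\,A^{-1}PE .
\end{equation}
In particular $D$ does not vanish identically. The second formula continues
$F$ meromorphically to the connected surface $S_b$, and the first formula
persists there. Together they show that $F$ and $A^{-1}$ have the same poles,
which is (i).

Since $\|A\|\le1+\beta/b=11$, the singular values of $A/11$ are at most $1$.
Their product is $|D|$. If $\sigma$ is the smallest of them, then
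$$\sigma^d\le|D|\le\sigma\le1,\qquad \|A^{-1}\|=\frac1{11\sigma}.$$
The second formula of (\ref{key}) now gives
$\|F\|\le1/b+10/(11b|D|)\le1/|D|$, which is (ii). At non-real physical points
$\|F\|\le1/|\im k|$, so the first formula gives
$\|A^{-1}\|\le11b/|\im k|$. Thus $\sigma\ge|\im k|/(121b)$, and (iii) follows.
\eop

\noindent{\it Remark.} As usual, the poles do not depend on the cutoff. To see
this, note that $w\mapsto E(k)w$ maps $\ker A(k)$ bijectively onto
$\{u\in V:t_k(u,\cdot)=0\}$, with inverse $u\mapsto\beta Pu$. By separation of
variables, restriction to $U$ identifies the latter space with the space of
{\it outgoing solutions}. These are the solutions of $(\Delta-k)u=0$ in
$\Omega$ that satisfy the boundary condition and have the form
$\sum_nc_n^\pm e^{-\ka_n|x|}\phi_n(y)$ on the ends. So by (i), the poles of
$F$ are the points at which a nonzero outgoing solution exists, whatever the
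value of $a$. Since $\rho$ equals $1$ on one such set $U$ and vanishes outside
another, $\rho R\rho$ has these same poles. Away from the thresholds, the
resonances in $S_b$ are therefore exactly the zeros of $D$.

\section{The resolvent estimate and the counting bound}

We use two classical facts. Harnack's inequality: if $h\ge0$ is harmonic in
$|k-c|<3\eta$, then $h\le5h(c)$ on $|k-c|=2\eta$. The three circles theorem:
if $f$ is holomorphic in a disc centred at $c$, then
$\ln\max_{|k-c|=s}|f(k)|$ is a convex function of $\ln s$.

\medskip
\noindent{\it Proof of Theorem~\ref{T1}:} We treat $\la+i0$; for $\la-i0$,
reflect the argument in the real axis. Apply Proposition~\ref{P1} with
$b=2\la$. The disc $|k-\la|<\delta$ contains no threshold, so it lifts to a
disc in $S_b$ centred at $\la+i0$, whose upper half is physical. By
hypothesis, $D$ has no zeros in it. Put
$$\eta=\delta/4,\qquad c=\la+i\eta,\qquad H=1+\ln(1/|D(c)|).$$
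By (ii) and (iii), $1\le H\le C\la\ln(\la/\delta)$.

The function $\ln(1/|D|)$ is nonnegative and harmonic in $|k-c|<3\eta$. By
Harnack's inequality and (ii),
$$\eta\|F(k)\|\le e^{5H}\qquad\mbox{for }|k-c|=2\eta .$$
On the circle $|k-c|=2^{-1/H}\eta$ we have
$\im k\ge(1-2^{-1/H})\eta\ge\eta/(2H)$. By the Spectral Theorem,
$$\eta\|F(k)\|\le2H\qquad\mbox{for }|k-c|=2^{-1/H}\eta .$$
The point $\la$ lies on the circle $|k-c|=\eta$, and
$\eta=(2^{-1/H}\eta)^{1-\theta}(2\eta)^\theta$ with $\theta=1/(H+1)$. Applying
the three circles theorem to $(F(k)f,g)$ for unit vectors $f,g$, we get
$$\eta\|F(\la)\|\le(2H)^{1-\theta}e^{5H\theta}\le2e^5H .$$
Since $\chi R\chi=\chi F\chi$, the theorem follows. \eop

To count resonances we must also keep track of multiplicities.

\begin{lemma}\label{L2}
The multiplicity of a resonance in $S_b$ is at most the order to which $D$
vanishes there.
\end{lemma}

\Pf Let $z$ be a local coordinate centred at the resonance. Write $A$ in Smith
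normal form, $A=G_1\,{\rm diag}(z^{\nu_1},\ldots,z^{\nu_d})\,G_2$, where
$G_1,G_2$ are holomorphic and invertible and the $\nu_i$ are nonnegative
integers (see, e.g., \cite[Lemma 3.1]{C}). Then $D$ vanishes to order
$\sum\nu_i$.

By (\ref{key}), $\rho R\rho\,dk/dz$ is a holomorphic function plus
$\sum_iz^{-\nu_i}\xi_i(z)\otimes\ell_i(z)$, with holomorphic vectors $\xi_i$
and linear functionals $\ell_i$. The range of its residue lies in the span of
the derivatives $\xi_i^{(j)}(0)$, $0\le j<\nu_i$. So the rank of the residue
is at most $\sum\nu_i$.

An $L^2$ eigenfunction at a threshold $n^2$ is an outgoing solution at
$n^2\pm i0$. By the Remark, the eigenspace has dimension at most
$\dim\ker A\le\sum\nu_i$. \eop

\noindent{\it Proof of Theorem~\ref{T2}:} Let $L$ be a large integer and
$b=(L+1)^2$. For $|z|^2<2L-1$ put $k=L^2+z^2$ and, with principal square
roots,
$$\ka_n=-i\sqrt{k-n^2}\quad(n<L),\qquad\ka_L=-iz,\qquad
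\ka_n=\sqrt{n^2-k}\quad(n>L).$$
This is a coordinate disc in $S_b$. It is the component of
$\{k\in S:|k-L^2|<2L-1\}$ that meets the upper half of the physical sheet. The
point $z_0=e^{i\pi/4}$ is the physical point $L^2+i$, so (iii) gives
$\ln(1/|D(z_0)|)\le CL^2\ln L$. For large $L$, the closed disc of radius
$\sqrt{1.9L}$ about $z_0$ lies in the coordinate disc, and the disc of radius
$\sqrt{1.8L}$ about $z_0$ contains $W_L^+=\{|z|^2<1.6L\}$. Since $|D|\le1$,
Jensen's formula and Lemma~\ref{L2} show that $W_L^+$ contains at most
$CL^2\ln L$ resonances. The same holds for its mirror image $W_L^-$, attached
to the lower half of the physical sheet.

Now let $k$ be a resonance counted by $N(r)$, with $|k|$ large. It is not on
the physical sheet, where the only poles are eigenvalues below $1$. Join the
physical sheet to $k$ by a path of length less than $1+\frac12\sqrt{|k|}$. Let
$w\ge0$ be the projection of the point where the path first leaves that sheet,
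and let $L^2$ be a threshold nearest to $w$. Then $|w-L^2|\le L+\frac12$, and
hence $\sqrt{|k|}=L+O(1)$. From just before this point onwards, the projected
path stays within $1.5L+O(1)<1.6L$ of $L^2$. So $k\in W_L^+\cup W_L^-$.

The remaining resonances counted by $N(r)$ have $|k|$ bounded, and are joined
to the physical sheet by paths of bounded length. They lie in a compact subset
of one fixed $S_b$, so their total multiplicity is finite. Altogether,
$$N(r)\le C+C\sum_{2\le L\le\sqrt r+C}L^2\ln L\le Cr^{3/2}\ln r .
\eqno\Box$$

\section{Application to quasimodes}

\noindent{\it Proof of Corollary~\ref{C2}:} Choose $\chi$ equal to $1$ on the
supports of all the $u_j$. On the upper half of the physical sheet,
$$u_j=\chi R(k)\chi\,(\Delta-k)u_j .$$
Fix $N\ge\max(N_0,0)$ and let $j$ be large. Suppose that no resonance lies
within $\la_j^{-N}$ of $\la_j+i0$. Letting $k\to\la_j+i0$ and applying
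Theorem~\ref{T1} with $\delta=\la_j^{-N}$, we get
$$1\le C(N+1)\,\la_j^{N+1}\ln\la_j\ \|(\Delta-\la_j)u_j\| .$$
The right hand side tends to zero, so this fails for all large $j$. We may
therefore take $k_j$ to be a resonance nearest to $\la_j+i0$. \eop

For waveguides that carry such quasimodes, see the last section of \cite{E}.

\begin{thebibliography}{99}

\bibitem{AGL} T. Arens, D. Gintides and A. Lechleiter, ``Variational
formulations for scattering in a three-dimensional acoustic waveguide'',
Math. Methods Appl. Sci. 31 (2008), 821--847.

\bibitem{C} T. Christiansen, ``Some upper bounds on the number of resonances
for manifolds with infinite cylindrical ends'', Ann. Henri Poincar\'e 3
(2002), 895--920; arXiv:math/0201237.

\bibitem{CD} T.J. Christiansen and K. Datchev, ``Resolvent estimates on
asymptotically cylindrical manifolds and on the half line'', arXiv:1705.08969.

\bibitem{CH} R. Courant and D. Hilbert, {\em Methods of Mathematical Physics},
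Vol.~I, Interscience, New York, 1953.

\bibitem{E} J. Edward, ``On the resonances of the Laplacian on waveguides'',
J. Math. Anal. Appl. 272 (2002), 89--116. Statements are numbered as in the
arXiv version of September 2001.

\bibitem{I} M. Ingremeau, ``Sharp resolvent bounds and resonance-free
regions'', arXiv:1705.06548.

\bibitem{MRS} A. Martinez, T. Ramond and J. Sj\"ostrand, ``Resonances for
non-analytic potentials'', Anal. PDE 2 (2009), 29--60; arXiv:0805.1596.

\bibitem{Sj} J. Sj\"ostrand, ``A trace formula and review of some estimates
for resonances'', in {\em Microlocal Analysis and Spectral Theory} (Lucca,
1996), Kluwer, Dordrecht, 1997, 377--437.

\bibitem{SV} P. Stefanov and G. Vodev, ``Neumann resonances in linear
elasticity for an arbitrary body'', Comm. Math. Phys. 176 (1996), 645--659.

\bibitem{TZ} S.-H. Tang and M. Zworski, ``From quasimodes to resonances'',
Math. Res. Lett. 5 (1998), 261--272.

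\end{thebibliography}
\end{document}
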